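\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Ree}{Ree}
\newcommand{\base}{\mathfrak{B}}
\newcommand{\topg}{\mathfrak{L}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title[Entry-faithful completely transitive codes]
{A short classification of entry-faithful\\ Completely Transitive Codes}
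\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A code in a Hamming graph is \emph{completely transitive} if the parts of its distance partition are the orbits of a group of automorphisms. Gillespie, Giudici and Praeger showed that if this group is faithful on entries and the minimum distance is at least $5$, then the code is a binary repetition code and the group is the symmetric group. We give a short proof. It uses the list of almost simple $2$-transitive groups, but needs no classification of rank $3$ groups, of $2$-homogeneous subgroups, or of any family of codes.
\end{abstract}

\thanks{{\it } 
{\it Key words and phrases: completely transitive codes, Hamming graphs, $2$-transitive groups.}}

\maketitle

\section{Introduction}\label{intro}

Delsarte \cite{delsarte} singled out the completely regular codes in 1973 as a class that retains much of the regularity of perfect codes. Their group theoretic counterparts, the completely transitive codes, were defined by Sol\'e \cite{sole} in the binary linear case and by Giudici and Praeger \cite{giupra} in general. Examples with large minimum distance are scarce. Borges, Rif\`a and Zinoviev \cite{brz} showed that a non-trivial code in Sol\'e's class corrects at most three errors, and Bailey and Hawtin \cite{bh} classified several families of binary examples with minimum distance at least $5$. A survey is given in \cite{survey}.

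Let $\Gamma$ be the Hamming graph $H(m,q)$, and let $\base\cong S_q^m$ be the kernel of the action of $\Aut(\Gamma)$ on entries. For $X\leq\Aut(\Gamma)$, a code $C$ is \emph{$X$-completely transitive} if two vertices lie in the same $X$-orbit precisely when they have the same distance from $C$. Our subject is the following theorem of Gillespie, Giudici and Praeger \cite{ggp}, worded as in \cite[Thm.~1.2]{gghp} so that the quantifier on $X$ is explicit.

\begin{theorem}\label{main}
Suppose that $C$ is a code in $H(m,q)$ with $|C|\geq2$ and minimum distance $\delta\geq5$. There is a group $X$ with $X\cap\base=1$ for which $C$ is $X$-completely transitive if and only if $q=2$ and $C$ is equivalent to the binary repetition code. Every such group $X$ is isomorphic to $S_m$.
\end{theorem}

We know of two earlier proofs. Both use the classification of $2$-transitive groups together with the work of Devillers et al.\ \cite{rank3} on imprimitive rank $3$ groups. The original proof \cite{ggp} also needs Mar\'oti's bounds for primitive groups, uniqueness theorems for the punctured Hadamard and Nordstrom--Robinson codes, and non-existence results for completely regular codes of lengths $13$ and $16$. The second and simpler proof, by Gillespie, Giudici, Hawtin and Praeger \cite{gghp}, deduces the theorem from a classification of the larger family of entry-faithful $2$-neighbour transitive codes. This involves finding the $2$-transitive groups that have a $2$-homogeneous subgroup with a different socle, and analysing the codes that these pairs could produce.

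Our proof rests on one observation: if $X$ preserves any copy of a repetition code, then that copy is $C$ and it is binary (Lemma~\ref{key}). Applied to the orbits of a minimal normal subgroup $T$ of $X$, this shows that for any other code the stabiliser in $T$ of an entry is transitive on the alphabet. The affine and alternating groups fail this test at once. For the other groups, comparing orders leaves only small degrees, and these are settled by the same test and a count of minimum weight codewords. We never have to identify the stabiliser of a codeword in this part of the argument. The proof still depends on the classification of finite simple groups, but only through Theorem~\ref{list}.

Several ingredients are not new, and we include their proofs for completeness. Lemma~\ref{basic} collects observations from \cite[Sec.~2]{ggp}. The design in Lemma~\ref{design} goes back to Goethals and van Tilborg \cite{gvt}, and it is exploited in a similar way in \cite{brz,ggp}. The invariant in Lemma~\ref{key} is a coarse form of one used by Gillespie and Praeger \cite{diag}. The closest precursor of Lemma~\ref{socle} is \cite[Lem.~3.2]{gghp}, which treats a socle that fixes a codeword. The use of a large prime in Proposition~\ref{repgroup} follows Beaumont and Peterson \cite{bp}.

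Section~\ref{prelim} contains the notation and preliminary lemmas. Section~\ref{basiccases} deals with repetition codes, Section~\ref{other} excludes all other codes, and Section~\ref{proof} assembles the proof of Theorem~\ref{main}.

\section{Definitions and Preliminaries}\label{prelim}

\subsection{Codes in Hamming graphs}
Let $Q$ be an alphabet of size $q\geq2$ and let $M=\{1,\ldots,m\}$ be the set of entries. The graph $\Gamma=H(m,q)$ has vertex set $Q^m$, and the distance between two vertices is the number of entries in which they differ. We write $\Gamma_k(\alpha)$ for the set of vertices at distance $k$ from $\alpha$. A \emph{code} is a set $C$ of vertices, and $\delta$ is the least distance between two of its members. The vertices at distance $k$ from $C$ form the set $C_k$, and the \emph{covering radius} $\rho$ is the largest $k$ with $C_k\neq\emptyset$. Codes in the same $\Aut(\Gamma)$-orbit are \emph{equivalent}. The \emph{repetition code} $\Rep(m,q)$ consists of the $q$ constant vertices. When $q=2$ we take $Q=\{0,1\}$, and the \emph{weight} of a vertex is its distance from the zero vertex $\mathbf 0$.

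We have $\Aut(\Gamma)=\base\rtimes\topg$ with $\base\cong S_q^m$ and $\topg\cong S_m$ \cite[Thm.~9.2.1]{bcn}. The element $(g_1,\ldots,g_m)\sigma$ acts on $Q\times M$ by $(a,i)\mapsto(a^{g_i},i^\sigma)$, and its action on vertices is obtained by identifying $\nu$ with $\{(\nu_i,i):i\in M\}$. For $X\leq\Aut(\Gamma)$, the stabiliser $X_i$ of the entry $i$ acts on $Q\times\{i\}$, and hence on $Q$. If $X\cap\base=1$ we also regard $X$ as a subgroup of $S_m$.

\begin{example}\label{example}
Let $C=\Rep(m,2)$, and let $z\in\base$ interchange $0$ and $1$ in every entry. The stabiliser of $C$ in $\Aut(\Gamma)$ is $\langle z\rangle\times\topg$, and $C_k$ consists of the vertices of weight $k$ or $m-k$, for $k\leq m/2$. For $m\geq5$, let $X$ consist of the even elements of $\topg$ and the products $z\sigma$ with $\sigma\in\topg$ odd. Then $X\cong S_m$ and $X\cap\base=1$. The subgroup $A_m$ is transitive on the vertices of each weight, and $z\sigma$ interchanges weights $k$ and $m-k$. So $C$ is $X$-completely transitive, as noted in \cite{ggp}.
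\end{example}

\subsection{Permutation groups}
A group is \emph{$2$-homogeneous} if it is transitive on unordered pairs of points. A $2$-homogeneous group of even order is $2$-transitive, because an involution interchanges some pair. We use two classical theorems.
\begin{itemize}
\item (Burnside \cite[Thm.~4.1B]{dm}.) A minimal normal subgroup of a $2$-transitive group is either elementary abelian and regular, or non-abelian and simple.
\item (Jordan \cite[Thms.~3.3A, 3.3E]{dm}.) A primitive group of degree $m$ that contains a transposition, or a cycle of prime length at most $m-3$, contains $A_m$.
\end{itemize}
We also use the following list, for which see \cite[Sec.~5]{cameron} or \cite[Sec.~7.7]{dm}. Here $r$ is the $f$th power of a prime.

\begin{theorem}\label{list}
Let $G$ be a $2$-transitive group of degree $m$ with a non-abelian simple normal subgroup $T\neq A_m$. Then $T\leq G\leq\Aut(T)$ and one of the following holds.
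\begin{itemize}
\item[(a)] $T=\PSL(n,r)$, $G\leq\PGaL(n,r)$ and $m=(r^n-1)/(r-1)$, with $n\geq2$.
\item[(b)] $G=\Sp(2n,2)$ and $m=2^{2n-1}\pm2^{n-1}$, with $n\geq3$.
\item[(c)] $T=\PSU(3,r)$ or $\Ree(r)'$ and $m=r^3+1\geq28$, or $T=\Sz(r)$ and $m=r^2+1\geq65$.
\item[(d)] $(G,m)=(HS,176)$ or $(Co_3,276)$.
\item[(e)] $T$ and $m$ are as in one of lines $6$--$13$ of Table~\ref{small}.
\end{itemize}
\end{theorem}

Lines $1$--$5$ of Table~\ref{small} are small instances of (a). In each line we record the point stabiliser $T_1$ and the largest possible order of $G$.

\begin{table}[ht]
\centering
\begin{tabular}{rlclr}
\hline\hline
Line&$T$&$m$&$T_1$&$|G|$ at most\\
\hline
1&$\PSL(2,r)$, $5\leq r\leq16$&$r+1$&$\mathbb F_r\rtimes Z_{(r-1)/\gcd(2,r-1)}$&$fr(r^2-1)$\\
2&$\PSL(3,2)$&7&$S_4$&168\\
3&$\PSL(3,3)$&13&$\AGL(2,3)$&5616\\
4&$\PSL(3,4)$&21&$Z_2^4\rtimes A_5$&120960\\
5&$\PSL(4,2)$&15&$\AGL(3,2)$&20160\\
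\hline
6&$\PSL(2,11)$&11&$A_5$&660\\
7&$M_{11}$&11&$M_{10}$&7920\\
8&$M_{11}$&12&$\PSL(2,11)$&7920\\
9&$M_{12}$&12&$M_{11}$&95040\\
10&$A_7$&15&$\PSL(3,2)$&2520\\
11&$M_{22}$&22&$\PSL(3,4)$&887040\\
12&$M_{23}$&23&$M_{22}$&10200960\\
13&$M_{24}$&24&$M_{23}$&244823040\\
\hline
\end{tabular}
\caption{Some almost simple $2$-transitive groups}
\label{small}
\end{table}

\subsection{Completely transitive codes}
The following is assumed from here to the end of Section~\ref{other}. Since $\base$ is normal in $\Aut(\Gamma)$, we may replace $(C,X)$ by $(C^y,X^y)$ for any $y\in\Aut(\Gamma)$.

\begin{hypothesis}\label{hyp}
The code $C$ in $H(m,q)$ is $X$-completely transitive, with $|C|\geq2$, $\delta\geq5$ and $X\cap\base=1$. We fix a codeword $\alpha$.
\end{hypothesis}

\begin{lemma}\label{basic}
The following hold.
\begin{itemize}
\item[(i)] $q^m\leq(m+1)|X|$.
\item[(ii)] $X_\alpha$ is transitive on $\Gamma_2(\alpha)$, and is transitive and $2$-homogeneous on $M$.
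\item[(iii)] $X_i$ is $2$-transitive on $Q$ for each $i\in M$.
\item[(iv)] $X$ is $2$-transitive on $M$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $X$ has $\rho+1\leq m+1$ orbits on vertices.

Let $k\in\{1,2\}$. As $\delta\geq5$, each vertex of $\Gamma_k(\alpha)$ has $\alpha$ as its unique nearest codeword. Any two such vertices therefore lie in the orbit $C_k$, and an element of $X$ taking one to the other fixes $\alpha$. So $X_\alpha$ is transitive on $\Gamma_k(\alpha)$. Considering the entries in which these vertices differ from $\alpha$ gives (ii), and shows that $X_\alpha\cap X_i$ is transitive on $Q\setminus\{\alpha_i\}$.

By (ii) we have $X=X_\alpha X_i$, so $X_i$ is transitive on $C$. Also by (ii), and since $|C|\geq2$, some codeword differs from $\alpha$ in entry $i$. Hence $X_i$ moves the symbol $\alpha_i$, and (iii) follows. In particular $|X|$ is even, and as $X$ is faithful and $2$-homogeneous on $M$, we obtain (iv).
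\end{proof}

\subsection{Designs}
A \emph{$t$-design} on $M$ is a non-empty set of $k$-subsets, called blocks, such that all $t$-subsets of $M$ lie in the same number $\lambda$ of blocks. If $2\leq t\leq k<m$ then there are at least $m$ blocks, by Fisher's inequality \cite[Thm.~1.14]{cvl}.

\begin{lemma}\label{design}
If $q=2$ and $\delta<m\leq14$, then $(m,\delta)=(11,5)$ or $(12,6)$.
\end{lemma}

\begin{proof}
Take $\alpha=\mathbf 0$ and identify vertices with subsets of $M$. Put $t=\lfloor\delta/2\rfloor$, and call the codewords of weight $\delta$ blocks. Blocks exist because $X$ is transitive on $C$. Every $t$-subset lies in the orbit $C_t$, and the blocks containing it are exactly the non-zero codewords at distance $\delta-t$ from it. So the blocks form a $t$-design, with parameter $\lambda$ say. Two blocks have at most $t$ common points, whence
\begin{equation}\label{lambda}
\lambda(\delta-t)\leq m-t.
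\end{equation}

By Lemma~\ref{basic}(iii), each entry is non-zero in exactly half of the codewords. Summing weights gives Plotkin's bound $\delta(|C|-1)\leq m|C|/2$. Fisher's inequality gives $|C|\geq m+1$, and so $\delta\leq(m+1)/2$. Thus $\delta\in\{5,6,7\}$, and $\lambda\leq4$ by \eqref{lambda}.

The number of blocks is $\lambda\binom mt/\binom\delta t$, and $\binom\delta t$ is $10$, $20$ or $35$. Hence $5$ divides $\binom mt$. Since $2\delta-1\leq m\leq14$, the pair $(m,\delta)$ is $(10,5)$, $(11,6)$, $(11,5)$ or $(12,6)$. In the first two cases \eqref{lambda} gives $\lambda\leq2$, while the number of blocks containing a given $(t-1)$-subset is $\lambda(m-t+1)/(\delta-t+1)=9\lambda/4$. This is not an integer.
\end{proof}

\section{Basic Cases}\label{basiccases}

We first give a criterion for $C$ to be a binary repetition code, and then determine $X$ for that code.

\begin{lemma}\label{key}
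Suppose that $X$ leaves invariant a set $R$ of $q$ vertices which are pairwise at distance $m$. Then $q=2$, $C=R$, and $C$ is equivalent to $\Rep(m,2)$.
\end{lemma}

\begin{proof}
After relabelling the symbols in each entry, we may assume that $R=\Rep(m,q)$. Let $s(\nu)$ be the number of distinct symbols in a vertex $\nu$. This is the number of members of $R$ at distance less than $m$ from $\nu$, so it is $X$-invariant. By Lemma~\ref{basic}(ii), $s$ is constant on $\Gamma_2(\alpha)$.

We have $\alpha_i=\alpha_j$ if and only if some member of $R$ agrees with $\alpha$ in both entries $i$ and $j$. The set of such pairs $\{i,j\}$ is therefore $X_\alpha$-invariant. By $2$-homogeneity, the symbols of $\alpha$ are all distinct or all equal. If they were distinct, then $\Gamma_2(\alpha)$ would contain
\[
(\alpha_2,\alpha_1,\alpha_3,\alpha_4,\ldots,\alpha_m)\quad\text{and}\quad(\alpha_1,\alpha_1,\alpha_1,\alpha_4,\ldots,\alpha_m),
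\]
on which $s$ takes the values $m$ and $m-2$. So $\alpha\in R$, and hence $C\subseteq R$. If $q\geq3$, then $s$ takes both values $2$ and $3$ on $\Gamma_2(\alpha)$. Thus $q=2$, and $C=R$ because $|C|\geq2$.
\end{proof}

\begin{proposition}\label{repgroup}
If $C=\Rep(m,2)$, then $X\cong S_m$.
\end{proposition}

\begin{proof}
With $z$ as in Example~\ref{example}, we have $X\leq\langle z\rangle\times\topg$. The subgroup $Y=X_{\mathbf 0}=X\cap\topg$ has index $2$ in $X$, so it suffices to show that $X$ contains $A_m$.

\underline{\bf Case $m\geq7$:} Bertrand's postulate states that for $n\geq4$ there is a prime $p$ with $n<p<2n-2$. Taking $n=\lceil m/2\rceil$ gives $\lceil m/2\rceil<p\leq m-2$. Then $p$ divides $\binom m{\lfloor m/2\rfloor}$, which divides the orbit length $|C_\rho|$. So $Y$ has a subgroup $P$ of order $p$, necessarily generated by a $p$-cycle. If $p\leq m-3$, Jordan's theorem applies.

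Suppose that $p=m-2$ and that $P$ fixes the entries $1$ and $2$. The $2$-homogeneous group $Y$ is $2$-transitive, since otherwise $Y_1$ would have two orbits of length $(m-1)/2<p$ on $M\setminus\{1\}$. So the stabiliser $K$ of $\{1,2\}$ in $X$ maps onto $\langle z\rangle\times\langle(1\,2)\rangle\cong Z_2^2$. The kernel has $P$ as a Sylow subgroup, so $N_K(P)$ also maps onto $Z_2^2$, by the Frattini argument. On the other $p$ entries, $N_K(P)$ induces a subgroup of $\AGL(1,p)$, whose Sylow $2$-subgroups are cyclic. Hence $N_K(P)$ is not faithful on those entries. As $X$ is faithful on $M$, it contains the transposition $(1\,2)$, and again Jordan's theorem applies.

\underline{\bf Case $m=5$:} Here $|\Gamma_2(\mathbf 0)|=10$ divides $|Y|$, so $Y$ is $2$-transitive and $40$ divides $|X|$. Since $S_5$ has no subgroup of index $3$, we have $X=S_5$.

\underline{\bf Case $m=6$:} If $X$ does not contain $A_6$, then Burnside's theorem and Theorem~\ref{list} give $X=\PGL(2,5)$ and $Y=\PSL(2,5)$. The orbit $C_3$ consists of the $20$ vertices of weight $3$, so their stabilisers have order $6$. Now $\PGL(2,5)$ contains a $6$-cycle $\sigma$. Being odd, it lies outside $Y$, so it is induced by the element $z\sigma$ of $X$. This element fixes a vertex whose symbols alternate along $\sigma$. The stabiliser of that vertex is therefore $\langle z\sigma\rangle$, which meets $Y$ in a group of order $3$. As $Y$ is normal in $X$, no involution of $Y$ fixes a vertex of $C_3$. But each involution of $Y$ is a product of two transpositions, and so fixes a $3$-subset of $M$. This is a contradiction.
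\end{proof}

\section{The Remaining Codes}\label{other}

In this section we add the following to Hypothesis~\ref{hyp} and obtain a contradiction.

\begin{hypothesis}\label{hyp2}
The code $C$ is not equivalent to $\Rep(m,2)$, and $T$ is a minimal normal subgroup of $X$.
\end{hypothesis}

\subsection{Reduction to almost simple type}

\begin{lemma}\label{socle}
We have $\delta<m$, and $T_1$ is transitive on $Q$. Moreover, $T$ is a non-abelian simple group other than $A_m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(iii), every symbol occurs as the first entry of some codeword. So if $\delta=m$ then $|C|=q$, and Lemma~\ref{key} with $R=C$ contradicts Hypothesis~\ref{hyp2}. Thus $\delta<m$, and $m\geq6$.

A normal subgroup of a $2$-transitive group acts transitively or trivially. So $T$ is transitive on $M$, and $T_1$ is transitive or trivial on $Q$. Suppose that it is trivial. Then $T$ has $q$ orbits on $Q\times M$, each meeting every set $Q\times\{i\}$ exactly once. These orbits are $q$ vertices, pairwise at distance $m$, and $X$ permutes them because $T$ is normal. Once more Lemma~\ref{key} gives a contradiction. Hence $T_1$ is transitive on $Q$.

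In particular $T$ is not regular on $M$, so it is non-abelian and simple by Burnside's theorem. Lemma~\ref{basic}(i) and the inequality of arithmetic and geometric means give $q^m\leq(m+1)!\leq((m+3)/2)^m$, so $q<m-1$. The simple group $A_{m-1}$ has no transitive action of degree $q$ with $1<q<m-1$. Therefore $T\neq A_m$.
\end{proof}

\subsection{$X$ is almost simple}

\begin{proposition}\label{none}
Hypothesis~\ref{hyp2} cannot hold.
\end{proposition}

\begin{proof}
By Lemmas~\ref{basic}(iv) and \ref{socle}, Theorem~\ref{list} applies to $X$. We first show that the inequality
\begin{equation}\label{order}
2^m\leq(m+1)|X|,
\end{equation}
which follows from Lemma~\ref{basic}(i), confines $T$ to Table~\ref{small}. In case (b) we have $(m+1)|X|<2^{2n}\cdot2^{2n^2+n}<2^m$. In case (c) we have $|X|<m^3$ with $m\geq28$, and in case (d) we have $|X|<2^{40}$. So \eqref{order} fails in these three cases.

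In case (a) we have $(m+1)|X|<r^n\cdot r^{n^2}$, so $m/\log_2r<n(n+1)$. For $n\geq3$ the left side increases with $r$, and the inequality fails for $(n,r)=(3,5)$, for $(4,3)$, and for $(n,2)$ with $n\geq5$. This leaves lines $2$--$5$. For $n=2$, \eqref{order} gives $2^{r+1}\leq(r+2)fr(r^2-1)<r^5$. The outer inequality excludes $r\geq23$ and the first excludes $r=17,19$, which leaves line $1$.

We now use the fact that $T_1$ has a subgroup of index $q$, by Lemma~\ref{socle}.

\underline{\bf Case $q\geq3$:} By the last column of Table~\ref{small}, the inequality $q^m\leq(m+1)|X|$ holds only if $q=3$ and $(T,m)=(\PSL(2,5),6)$ or $(M_{12},12)$. Then $T_1$ is $D_{10}$ or $M_{11}$, and neither has a subgroup of index $3$.

\underline{\bf Case $q=2$:} If $m=12$ or $m\geq15$, then Table~\ref{small} shows that $T_1$ is perfect, or is $\mathbb F_{11}\rtimes Z_5$ or $\mathbb F_{16}\rtimes Z_{15}$. None of these groups has a subgroup of index $2$. Hence $(m,\delta)=(11,5)$ by Lemma~\ref{design}. We are then in line $6$ or $7$, so $X=T$ is simple and fixes both parts of the connected bipartite graph $H(11,2)$. The orbit $C$ lies in one part, so $\delta$ is even. This is the final contradiction.
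\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Suppose that $C$ is $X$-completely transitive with $X\cap\base=1$, so that Hypothesis~\ref{hyp} holds. By Proposition~\ref{none}, $q=2$ and $C$ is equivalent to $\Rep(m,2)$. Proposition~\ref{repgroup} then gives $X\cong S_m$.

For the converse, let $C=\Rep(m,2)^y$ with $y\in\Aut(\Gamma)$ and $m=\delta\geq5$, and let $X$ be the group of Example~\ref{example}. Then $C$ is $X^y$-completely transitive, $X^y\cap\base=1$ and $X^y\cong S_m$. \qed

\end{document}
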